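\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Break-up time and spacing of the positons of the derivative nonlinear Schr\"odinger equation, uniformly in the order and the eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-positon of the derivative nonlinear Schr\"odinger equation with eigenvalue $\alpha+i\beta$ is shown to split into $n$ solitons exactly when $\beta^2(\alpha^2+\beta^2)|t|/n\to\infty$. The error bounds have absolute constants. They hold for every order and every $\alpha\ge0$, $\beta>0$, including the rational solutions at $\alpha=0$. The smallest and the mean distance between neighbouring solitons lie between two expressions of the form $(\alpha\beta)^{-1}\arsinh(c\,\alpha\beta\sqrt{|t|/n})$, so one law joins the logarithmic separation of exponential solitons to the square-root separation of algebraic ones. Combinations of solitons, positons and rational solutions with distinct velocities and total order $N$ are shown to split exactly when $|t|/N\to\infty$.
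\end{abstract}

\section{Introduction}

Positons were introduced by Matveev \cite{Mat} as confluent Wronskian solutions of the Korteweg--de Vries equation, where they are singular. For focusing equations, merging $n$ eigenvalues gives a smooth solution, called a smooth positon or a multiple-pole soliton. At large times it looks like $n$ equal solitons that drift slowly apart. For the nonlinear Schr\"odinger (NLS) equation this was shown by Olmedilla \cite{Olm} at low orders and by Schiebold \cite{Sch} at every fixed order; see \cite{ZL} for the Hirota equation. Bilman, Buckingham and Wang \cite{BB,BBW} studied the NLS solutions as $n\to\infty$ with $x/n$ and $t/n$ fixed. In that regime they found modulated waves instead of separate solitons.

The derivative NLS (DNLS) equation
\begin{equation}\label{dnls}
iq_t-q_{xx}+i(|q|^2q)_x=0
\end{equation}
models Alfv\'en waves \cite{Mjo} and was integrated by Kaup and Newell \cite{KN}. Its solitons are labelled by an eigenvalue $\alpha+i\beta$. They decay exponentially for $\alpha>0$. At $\alpha=0$ the eigenvalue reaches the continuous spectrum and the decay is algebraic, which has no counterpart for the NLS equation.

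The Darboux transformation (DT) of \eqref{dnls} is given in \cite{Imai,Ste,XHW}, and solutions of arbitrary order are constructed in \cite{GLL,KT,SXLH}. Song, Xu, Li and He \cite{SXLH} proposed decompositions of $|q|^2$ for the two- and three-positon with $\alpha>0$, and displayed several hybrid solutions. Related studies of the Gerdjikov--Ivanov equation are \cite{YZL} for positons and \cite{ZXLZ} for algebraic solitons. The soliton resolution theorem of Jenkins, Liu, Perry and Sulem \cite{JLPS} assumes simple eigenvalues away from the continuous spectrum. For the massive Thirring model, Zhao, He, Feng and Pelinovsky \cite{ZHFP} describe the scattering of a fixed number of algebraic solitons at distances of order $\sqrt t$, under an assumption on the real roots of a polynomial. They raise the large-order limit as a further problem.

The long-time results just listed keep the order and the eigenvalue fixed. They do not say how long a positon of high order takes to break up, or how the logarithmic law turns into the square-root law as $\alpha\to0$. We answer both questions with one estimate, Proposition~\ref{main}. To our knowledge it is the first decomposition of the DNLS positons that is uniform in either parameter.

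The proof avoids expanding determinants. The entries of the Darboux matrix are polynomials of degree about $n$, and we show that all but at most two of the zeros in its first row are trapped near the squared eigenvalue and its conjugate. One free zero carries the soliton. Two ingredients are classical: the differential equation that a Wronskian gives for Pad\'e polynomials (see \cite{Nut}), and Dubrovin's description of a solution through moving zeros \cite{Dub}.

Section~\ref{s2} constructs the polynomials and locates their zeros. Section~\ref{s3} proves the decomposition, the spacing law and the sharpness of the break-up time. Section~\ref{s4} treats combinations of solitons and positons, and Section~\ref{s5} concludes.

\section{Positons of the DNLS equation and their polynomials}\label{s2}

Take distinct eigenvalues $\lambda_j=\alpha_j+i\beta_j$, $1\le j\le m$, with $\alpha_j\ge0$ and $\beta_j>0$. Take orders $n_j\ge1$ and put $N=\sum n_j$. Write $z=\lambda^2$, $z_j=\lambda_j^2=\xi_j+i\eta_j$, $\theta(z)=zx+2z^2t$, and
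\[
p_j=(z-z_j)(z-\bar z_j),\quad p=\prod_j p_j,\quad \Pi=\prod_j p_j^{n_j},\quad
B(\lambda)=\prod_j\big((\lambda-\lambda_j)(\lambda+\bar\lambda_j)\big)^{n_j}.
\]
Set $F^*(z)=\overline{F(\bar z)}$. Primes on functions of $z$ denote $z$-derivatives. In this section and the next, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $m$.

\begin{proposition}\label{exist}
For real $x,t$ there is a unique pair of polynomials $P=\sum_{k\le N}P_kz^k$ and $Q=\sum_{k<N}Q_kz^k$ such that $P(0)=\Pi(0)^{1/2}$ and
\[
f(\lambda)=e^{i\theta}P+e^{-i\theta}\lambda Q
\]
is divisible by $B$. The pair is real analytic in $x,t,\alpha_j,\beta_j$, and $|P_N|=1$. The function $q=-2iP_NQ_{N-1}$ solves \eqref{dnls}, and
\begin{equation}\label{PQ}
PP^*+zQQ^*=\Pi,\qquad P_x=-zqQ^*,\qquad Q_x=2izQ+qP^*.
\end{equation}
\end{proposition}

\begin{proof}
If $B$ divides $f$, it also divides $\tilde f=\overline{f(-\bar\lambda)}=e^{-i\theta}P^*-e^{i\theta}\lambda Q^*$. Hence it divides $e^{-i\theta}(P^*f-\lambda Q\tilde f)=PP^*+zQQ^*$. This polynomial is even in $\lambda$, so it is divisible by $B(\lambda)B(-\lambda)=\Pi$ and equals $|P_N|^2\Pi$. If $P(0)=0$, then $P_N=0$, and positivity for $z>0$ gives $P=Q=0$. The square linear system for the remaining $2N$ coefficients is therefore always invertible. This gives existence, uniqueness, analyticity and $|P_N|=1$.

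The pair $(P_x+zqQ^*,\ Q_x-2izQ-qP^*)$ obeys the same degree bounds, and its first entry vanishes at $0$. Its function $f$ is $f_x-izf-\lambda q\tilde f$, which $B$ divides. So the pair is zero.

When all $n_j=1$ and $\alpha_j>0$, Cramer's rule turns $q$ into the $N$-soliton $2i\Omega_{11}\Omega_{12}/\Omega_{21}^2$ obtained from the zero seed in \cite[Theorem 2]{XHW}, which solves \eqref{dnls}. The general case is the limit of this one as zeros of $B$ merge.
\end{proof}

This limit is the degenerate DT of \cite{SXLH}. Thus $m=1$ gives the $n$-positon of that paper, and $m>1$ gives its hybrid solutions. Define
\[
g=-2iPQ/\Pi,\qquad b=PP^*/\Pi=1-zQQ^*/\Pi .
\]
Then $b(0)=1$, and \eqref{PQ} gives
\begin{equation}\label{gb}
b(1-b)=\tfrac14zgg^*,\qquad g_x=2izg-2iq(2b-1),\qquad b_x=\tfrac i2z(qg^*-\bar qg).
\end{equation}
Expanding at infinity,
\begin{equation}\label{inf}
g=\frac qz+\frac{g_2}{z^2}+\cdots,\qquad 1-b=\frac{|q|^2}{4z}+\cdots,\qquad q_x=2ig_2+i|q|^2q .
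\end{equation}

When $m=1$ we write $n$ for the order, $\lambda_0=\alpha+i\beta$ for the eigenvalue, and
\[
z_0=\lambda_0^2=\xi+i\eta,\qquad s=\beta|\lambda_0|,\qquad X=x+4\xi t,\qquad d(z)=\min(|z-z_0|,|z-\bar z_0|).
\]
Here $\eta=2\alpha\beta\le2s\le2|z_0|$ and $|p|\asymp d(d+\eta)$.

For $n=1$ and $t=0$, solving the two linear equations gives $q=-S(x)$, and the zero of $P$ is $\zeta_S(x)$, where
\[
S(y)=4\beta e^{2i\xi y}\frac{\Delta}{\bar\Delta^2},\qquad \zeta_S(y)=|z_0|\frac{\bar\Delta}{\Delta},\qquad
\Delta(y)=\cosh2\eta y+i\frac\beta\alpha\sinh2\eta y .
\]
At $\alpha=0$ this means $\Delta=1+4i\beta^2y$. Since $|\Delta|^2=1+(2s/\eta)^2\sinh^22\eta y$,
\begin{equation}\label{Sbound}
|S(y)|\le|S(0)|=4\beta,\qquad |S(y)|\le\frac{2\eta}{|\lambda_0|\sinh2\eta|y|}\le\frac1{|\lambda_0||y|}.
\end{equation}
For the soliton, $g=q(z-\zeta)/p$ and $b=(z-\zeta)(z-\bar\zeta)/p=1-z|q|^2/(4p)$. By \eqref{gb} and \eqref{inf}, these forms imply
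\begin{equation}\label{sol}
|\zeta|=|z_0|,\qquad |q|^2=\frac{4p(\zeta)}{\zeta},\qquad \zeta_x=-2ip(\zeta),\qquad \frac{q_x}q=2i(2\xi-\zeta)+i|q|^2 .
\end{equation}
On $|\zeta|=|z_0|$ we have $p(\zeta)/\zeta=2(\re\zeta-\xi)$. The point $\zeta_S$ runs once through the arc $\{|\zeta|=|z_0|,\ \re\zeta>\xi\}$, from $z_0$ to $\bar z_0$. So every solution of \eqref{sol} with $q\neq0$ is a translate of $S$ times a constant phase.

For the rest of this section, assume $t\ne0$ and all $\alpha_j>0$. Put $f_1=e^{i\theta}P$ and $f_2=e^{-i\theta}\lambda Q$, with $\im\lambda>0$. Their sum vanishes to order at least $n_j$ at $z_j$ and at $\bar z_j$. Hence $\Pi/p$ divides their Wronskian:
\begin{equation}\label{wr}
\Big(2i\theta'+\frac{P'}P-\frac{Q'}Q-\frac1{2z}\Big)PQ=\frac{\Pi\,W}{zp},
\end{equation}
where $W$ is a polynomial of degree at most $2m+1$. We have $Q\not\equiv0$, since otherwise $\Pi$ would divide $P$. Comparing degrees then gives $W\not\equiv0$. Let $\Sigma$ be the set of zeros of $zpW\theta'$. It has at most $4m+3$ points, whatever the orders are.

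\begin{proposition}\label{ricc}
There is $K_0=K_0(m)$ with the following property. Let $h=\operatorname{dist}(z,\Sigma)$ and suppose $h|\theta'(z)|\ge K_0N$. Then $P(z)Q(z)\ne0$, and at $z$
\[
\Big|\frac{P'}P\Big|+\Big|\frac{Q'}Q\Big|\lesssim\frac Nh,\qquad
g=-\frac{W}{zp\,\theta'}\Big(1+O\Big(\frac N{h|\theta'|}\Big)\Big).
\]
\end{proposition}

\begin{proof}
Call the given point $z_c$, put $A=\theta'(z_c)$, and let $U$ be the disc of radius $h/10$ about $z_c$. On $U$ we have $|\theta'-A|\le|A|/10$, because the zero of $\theta'$ lies in $\Sigma$.

The functions $f_1,f_2$ solve $f''-\omega f'+Vf=0$. Here $\omega$ is the logarithmic derivative of the Wronskian $\Pi W/(\lambda p)$, so $|\omega|\lesssim N/h$ on $U$. Up to sign, $V$ is $f_1'f_2''-f_1''f_2'$ divided by the Wronskian. This numerator is $\lambda^{-3}$ times a polynomial, and it vanishes to order at least $n_j-2$ at $z_j$ and $\bar z_j$. Hence $zpWV$ is a polynomial. The equation for $f_1$ shows that $V=O(z^2)$ at infinity.

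The function $u=P'/P$ therefore satisfies
\begin{equation}\label{riccati}
u'+(2i\theta'-\omega+u)u=F,\qquad F=\theta'^2-i\theta''+i\omega\theta'-V,
\end{equation}
and $zpWF$ is a polynomial of degree at most $4m+4$.

Let $\mu(z)=\sum|z-\zeta|^{-1}$, summed over the zeros of $zPQ$. Its integral over $U$ is $O(Nh)$, so $\mu\lesssim N/h$ on a set $U_0$ that fills nine tenths of $U$. Since $|u|\le\mu$ and $|u'|\le\mu^2$, equation \eqref{riccati} gives $|F|\lesssim N|A|/h$ on $U_0$. The modulus of $zpW$ is comparable to a constant on $U$. Lagrange interpolation of $zpWF$ at $4m+5$ well separated points of $U_0$ thus gives $|F|\lesssim N|A|/h$ on all of $U$.

The points of $U$ from which the unit direction $e$ towards $z_c$ satisfies $\re(iAe)\ge|A|/2$ fill a third of $U$. Choose one in $U_0$ and follow the segment from it to $z_c$, with arc length $\sigma$. As long as $|\omega|+|u|\le0.3|A|$,
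\[
\frac{d|u|}{d\sigma}\le-\frac{|A|}2|u|+|F| .
\]
So the initial bound $|u|\lesssim N/h$ persists. For large $K_0$ this bound keeps $|\omega|+|u|<0.3|A|$, and it therefore holds at $z_c$.

The same argument applies to $u=Q'/Q+1/(2z)$, with $-\theta$ in place of $\theta$. The formula for $g$ follows from \eqref{wr}.
\end{proof}

Now let $m=1$, and set
\[
\varrho=\frac n{|\theta'(z_0)|+\sqrt{n|t|}},\qquad \theta'(z_0)=X+4i\eta t .
\]
Let $g_+$ and $g_-$ be the residues of $g$ at $z_+=z_0$ and $z_-=\bar z_0$, so that $q=g_++g_-$.

\begin{proposition}\label{local}
There are absolute constants $c_0,C_0>0$ such that the following hold if $\varrho\le c_0s$.

\emph{(a)} Suppose $P$ has a zero $\zeta$ with $d(\zeta)>C_0\varrho$. Then $\zeta$ is simple, $q\neq0$, and all other zeros of $PQ$ have $d\le C_0\varrho$. Moreover $|\zeta|=|z_0|+O(\varrho)$ and
\begin{gather*}
|q|^2=\frac{4p(\zeta)}\zeta\Big(1+O\Big(\frac\varrho{d(\zeta)}\Big)\Big),\qquad
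\zeta_x=-2ip(\zeta)\Big(1+O\Big(\frac\varrho{d(\zeta)}\Big)\Big),\\
q_x/q=2i(2\xi-\zeta)+i|q|^2+O(\varrho).
\end{gather*}
If also $\eta\ge C_0\varrho$, the residue of $g$ at the pole nearer to $\zeta$ is $O(|q|d(\zeta)/\eta)$.

\emph{(b)} Suppose $\varrho\le D\le s/2$ and all zeros of $P$ have $d\le D$. Then $|q|^2\lesssim D(D+\eta)/|z_0|$. If also $\eta\ge C_0D$, then
\[
\partial_xg_\pm=2iz_\pm g_\pm+O\big(D(|g_+|+|g_-|)\big).
\]
\end{proposition}

\begin{proof}
\emph{Choice of a contour.} Fix a large absolute constant $M$. Among the nine radii $M^{3j}\varrho$, $1\le j\le9$, there is one, $r$, such that $[r/M,2Mr]$ contains neither $\eta$ nor any value of $d$ on $\Sigma$. We take $c_0$ so small that $d(0)>2Mr$, and $C_0$ so large that $C_0\varrho\ge2Mr$.

If $r/2\le d(z)\le Mr$, then $\operatorname{dist}(z,\Sigma)\ge d(z)/2$ and $|\theta'(z)|\gtrsim|t|r+|\theta'(z_0)|$. The product of these two quantities is $\gtrsim Mn$. By Proposition~\ref{ricc}, $PQ$ has no zeros in this region, and there $g=-W/(zp\theta')\cdot(1+O(1/M))$.

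If $\eta>2Mr$, let $\Gamma$ consist of the two circles of radius $r$ about $z_\pm$. If $\eta<r/M$, let $\Gamma$ be the circle of radius $r$ about $\xi$. Each point of $\Sigma$ is either within $2r/M$ of the centre $o$ of a circle or at least $Mr$ away from it. So on each circle
\begin{equation}\label{mono}
g=\text{const}\cdot(z-o)^j\,(1+O(1/M))\qquad\text{for some integer } j.
\end{equation}

Call a function \emph{tame} if on each circle it equals $\text{const}\cdot(z-o)^je^v$, with $v$ continuous and $|v|\lesssim1$. Suppose $\varphi$ is tame, has winding number zero on each circle, is holomorphic and zero-free outside $\Gamma$, and has $\varphi(\infty)=1$. In Cauchy's formula for $\log\varphi$ the constants drop out, so
\begin{equation}\label{cauchy}
|\log\varphi(z)|\lesssim r/d(z)\qquad\text{for } d(z)\ge2r .
\end{equation}

Let $P$, $Q$, $W$ and $\theta'$ have respectively $n-k$, $n-1-l$, $w$ and $\iota$ zeros inside $\Gamma$. Computing the total winding number of $g$ in two ways gives $-1-k-l=w-2-\iota$, that is,
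\begin{equation}\label{count}
k+l=1+\iota-w\le2 .
\end{equation}
When there are two circles, $\iota=0$, since the zero of $\theta'$ is real.

\emph{First case: $|b(1-b)|<100$ on $\Gamma$.} Then $|b|\le11$ on $\Gamma$, so $b-1=O(r/d)$ for $d\ge2r$. After enlarging $C_0$, all zeros of $P$ have $d\le C_0\varrho$. The function $p(1-b)/z$ is holomorphic outside $\Gamma$ and equals $|q|^2/4$ at infinity. The maximum principle gives $|q|^2\lesssim r(r+\eta)/|z_0|$.

\emph{Second case: $|b(1-b)|\ge100$ at some point of $\Gamma$.} By \eqref{gb}, \eqref{mono} and symmetry under conjugation, $b(1-b)$ is tame and has modulus at least $50$ on $\Gamma$. Then $|b|\ge6$ there, so $b$ and $1-b$ are tame with equal winding numbers. Their total winding numbers are $-2k$ and $-2l-2$. Hence $k=l+1$, and \eqref{count} forces $k=1$, $l=0$.

Thus $q\ne0$, and $PQ$ has exactly one zero $\zeta$ outside $\Gamma$. It is a zero of $P$, and $d(\zeta)>Mr$. Put
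\[
\varphi=\frac{pg}{q(z-\zeta)},\qquad \chi=\frac{4p(1-b)}{z|q|^2},\qquad \psi=\frac{pb}{(z-\zeta)(z-\bar\zeta)} .
\]
These functions are tame, zero-free outside $\Gamma$, and equal to $1$ at infinity. Their total winding numbers vanish. With two circles, the winding number on each vanishes too: for $\chi$ and $\psi$ by symmetry, and for $\varphi$ because $w=0$ by \eqref{count}. So all three satisfy \eqref{cauchy}.

Evaluating $\psi$ at $0$ and $\chi$ at $\zeta$ gives the formulas for $|\zeta|$ and $|q|^2$. The equation for $g_x$ at $z=\zeta$ gives $\zeta_x=-2ip(\zeta)/\varphi(\zeta)$. Expansion at infinity gives $g_2=q(2\xi-\zeta+O(r))$, which we insert in \eqref{inf}. The residue bound follows by integrating $g=q(z-\zeta)\varphi/p$ over a circle of radius $2r$. This proves (a). The first claim of (b) now follows in both cases.

\emph{The equation for the residues.} Here there are two circles. By \eqref{gb},
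\[
\partial_xg_\pm=2iz_\pm g_\pm+2i\Res_{z_\pm}(z-z_\pm)g-4iq\Res_{z_\pm}b .
\]
The residue of $b$ is $O(r)$ in the first case. In the second case it is $O(|z_0||q|^2/\eta)=O(D)$, by the formula for $\chi$.

If the circle about $z_\pm$ contains no zero of $W$, then $j=-1$ in \eqref{mono}, and the middle term is $O(r|g_\pm|)$. Otherwise \eqref{count} gives $w=1$ and $k=l=0$. Then \eqref{cauchy} applies to $pg/(q(z-z_\pm))$, and the middle term is $O(r^2|q|/\eta)$. Since $|q|\le|g_+|+|g_-|$, this proves (b).
\end{proof}

\section{Dynamics of the positons}\label{s3}

In this section $m=1$ and $n\ge2$. The spacing and the error are measured by
\[
\ell_c(t)=\frac2\eta\arsinh\Big(c\,\eta\sqrt{|t|/n}\Big),\qquad \rho=\frac n{\eta|t|+\sqrt{n|t|}},
\]
with $\ell_c(t)=2c\sqrt{|t|/n}$ at $\eta=0$. Note that $\varrho\le\rho$ for every $x$. With $\tau=\eta\sqrt{|t|/n}$ we have $\eta/\rho=\tau+\tau^2$.

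We first bound the region in which peaks can occur.

\begin{proposition}\label{where}
There is an absolute constant $C$ such that, for all $\alpha\ge0$, $\beta>0$ and real $t$,
\[
|q(x,t)|>2\beta\quad\Longrightarrow\quad |X|\le\frac{n-1}2\,\ell_C(t_+),\qquad t_+=\max(|t|,n/s^2).
\]
\end{proposition}

\begin{proof}
By continuity we may assume $\alpha>0$ and $t\ne0$. We take $X>0$; for $X<0$, exchange the two half-planes below. The claim reads
\[
\sinh\frac{\eta X}{n-1}\lesssim\eta\sqrt{t_+/n}.
\]
It holds whenever $\eta X\lesssim n$ and $X\lesssim\sqrt{nt_+}$, and in particular whenever $X\lesssim n/s$. We will use absolute constants $1\ll K\ll K'$, and may assume $X\ge K'n/s$. Then $\varrho\le n/X\le s/K'$.

Since $|q|^2>4s^2/|z_0|$, Proposition~\ref{local}(b) shows that $P$ has a zero $\zeta$ with $d(\zeta)\gtrsim s$. By part (a), the other $n-1$ zeros of $P$ and all $n-1$ zeros of $Q$ have $d\le C_0\varrho$. Also $|\lambda_0q|\lesssim d(\zeta)$.

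Consider a region in the lower half-plane that contains $\bar z_0$ but not $\zeta$. In it $f_1+f_2$ has at least $n$ zeros and $f_1$ has at most $n-1$. By Rouch\'e's theorem,
\begin{equation}\label{rouche}
|f_1|>|f_2|\ \text{ cannot hold on the whole boundary of the region.}
\end{equation}

\emph{Suppose $\eta X>Kn$.} Then $\varrho<\eta/K$. On the circle $|z-\bar z_0|=2C_0\varrho$,
\[
|P|\gtrsim d(\zeta)(C_0\varrho)^{n-1},\qquad |\lambda Q|\lesssim d(\zeta)(3\eta)^{n-1},\qquad |\theta(z)-\theta(\bar z_0)|\lesssim n .
\]
Since $|e^{2i\theta(\bar z_0)}|=e^{2\eta X}$, \eqref{rouche} gives $2\eta X\le(n-1)\log(\eta/\varrho)+O(n)$. For $v=\eta X/(n-1)>K$, this means
\[
e^{2v}\lesssim\eta/\varrho\le v+4\tau^2+\tau ,
\]
with a constant independent of $K$. For large $K$ the term $v$ is absorbed on the left. Then $\tau\gtrsim1$ and $e^v\lesssim\tau$, which proves the claim.

\emph{Suppose $\eta X\le Kn$.} It suffices to exclude $X^2\ge K'n|t|$, so assume this inequality. Put $R=2(K+C_0)n/X$. For large $K'$ we have $8|t|R\le X$ and $\eta\le R/2\ll s$. In particular $\xi\le-|z_0|/2$. All zeros of $PQ$ except $\zeta$ lie in $|z-\xi|\le R/2$, while $\zeta$ and $0$ lie outside $|z-\xi|\le2R$.

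Consider the lower half of the disc $|z-\xi|<R$. Its diameter lies on the negative axis. There \eqref{PQ} gives $|P|^2=\Pi+|\lambda Q|^2$, so $|f_1|>|f_2|$. On the semicircle $z=\xi+Re^{-i\vartheta}$, the logarithmic derivative of $P/(\lambda Q)$ has modulus at most $4n/R$. Integrating from the nearer end gives $\log|P/(\lambda Q)|>-2\pi n\sin\vartheta$. On the other hand,
\[
\log|e^{2i\theta}|=2R\sin\vartheta\,(X+4tR\cos\vartheta)\ge RX\sin\vartheta\ge2\pi n\sin\vartheta .
\]
So $|f_1|>|f_2|$ on the whole boundary, which contradicts \eqref{rouche}.
\end{proof}

\begin{proposition}[Main result]\label{main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge2$, $\alpha\ge0$, $\beta>0$, and
\[
\beta^2(\alpha^2+\beta^2)|t|\ge Cn .
\]
Then there are centres $x_1<\dots<x_n$ and real phases $\gamma_1,\dots,\gamma_n$, depending on $t$, such that for every real $x$
\begin{align}
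\big|q(x,t)-e^{i\gamma_k}S(x-x_k)\big|&\le C\rho/|\lambda_0|\quad\text{if $x_k$ is a centre nearest to $x$},\label{field}\\
\Big||q(x,t)|^2-\sum_{k=1}^n|S(x-x_k)|^2\Big|&\le C\beta\rho/|\lambda_0| .\label{modsq}
\end{align}
The centres satisfy
\begin{equation}\label{gaps}
x_{k+1}-x_k\ge\ell_c(t),\qquad |x_k+4\xi t|\le\frac{n-1}2\,\ell_C(t).
\end{equation}
For $\alpha>0$ they are exactly the values of $x$ at which $P$ has a real zero.
\end{proposition}

\begin{proof}
It suffices to treat $\alpha>0$. Indeed, by \eqref{gaps} the centres stay bounded as $\alpha\to0$, so the estimates pass to the limit along a subsequence.

Fix a large absolute constant $L$ and put $D=L\rho$. Since $\rho\le\sqrt{n/|t|}$, the hypothesis lets us make $D/s$ as small as we need. The implied constants in Steps 1 and 2 do not depend on $L$.

\emph{Step 1: there are exactly $n$ cores.} From the formula for $\zeta_S$,
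\begin{equation}\label{delta}
\delta(y):=d(\zeta_S(y))=\frac{2se^{-2\eta|y|}}{|\Delta(y)|},\qquad
\frac1{\delta(y)}\asymp\frac1s+\frac{e^{4\eta|y|}-1}\eta .
\end{equation}
Thus $\delta$ is even and decreases in $|y|$, and $|y|\delta(y)\lesssim1$. Define $Y>0$ by $\delta(Y)=D$. Then $e^{4\eta Y}-1\asymp\eta/D$.

Suppose $P$ has a zero $\zeta$ with $d(\zeta)>D/2$, and put $\hat\zeta=|z_0|\zeta/|\zeta|$. By Proposition~\ref{local}(a), $\zeta=\hat\zeta+O(\rho)$, and
\begin{equation}\label{hat}
|q|^2=8(\re\hat\zeta-\xi)\Big(1+O\Big(\frac\rho{d(\zeta)}\Big)\Big),\qquad
\partial_x\arg\zeta=-4(\re\hat\zeta-\xi)\Big(1+O\Big(\frac\rho{d(\zeta)}\Big)\Big).
\end{equation}
The first relation forces $\re\hat\zeta>\xi$, so $\hat\zeta=\zeta_S(y)$ for a unique $y=y(x)$. The second, compared with \eqref{sol}, gives
\begin{equation}\label{yx}
y_x=1+O(\rho/\delta(y)).
\end{equation}

Call a component of the set $\{x:|y(x)|<Y\}$ a \emph{core}. For large $L$, on the closure of a core we have $d(\zeta)\ge3D/4$ and $1/2\le y_x\le2$. So a core is a bounded interval along which $y$ increases from $-Y$ to $Y$. Its \emph{centre} is the point where $y=0$. Outside the cores, all zeros of $P$ have $d\le2D$.

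By \eqref{PQ}, $P$ has no zero on $z\le0$, and every $z>0$ has $d(z)\ge s$. So $P$ has a real zero exactly at the centres. At each centre one simple zero passes from the upper to the lower half-plane.

The coefficients of $P$ and $Q$ are bounded in $x$, by \eqref{PQ} on $z>0$. At $\bar z_0$, the functions $P$ and $-e^{-2i\theta}\lambda Q$ have the same Taylor coefficients of order less than $n$, and these tend to $0$ as $x\to+\infty$. Thus all zeros of $P$ tend to $\bar z_0$. Likewise they all tend to $z_0$ as $x\to-\infty$. There are therefore exactly $n$ centres $x_1<\dots<x_n$.

\emph{Step 2: the solution in a core.} The function $e^{2\eta|y|}\delta(y)$ decreases in $|y|$. So \eqref{yx} gives, in the $k$th core and with $\delta=\delta(y)$,
\begin{equation}\label{drift}
|x-x_k-y|\lesssim\rho\int_0^{|y|}\frac{dy_1}{\delta(y_1)}\lesssim\frac\rho\delta\min\Big(|y|,\frac1\eta\Big)\lesssim\frac\rho{\delta(\delta+\eta)} .
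\end{equation}
We have $|d\zeta_S/dy|\lesssim\delta(\delta+\eta)$ and $\rho/\delta\le1/L$. Hence $\delta$ changes only by a bounded factor between $y$ and $x-x_k$, and
\[
\zeta(x)=\zeta_S(x-x_k)+O(\rho).
\]
Since $\re\hat\zeta-\xi\le\delta$, \eqref{hat} gives $|q|^2=|S(x-x_k)|^2+O(\rho)$. It also gives $|q(x_k)|=4\beta(1+O(\rho/s))$.

By Proposition~\ref{local}(a) and \eqref{sol}, the logarithmic $x$-derivative of $q/S(x-x_k)$ is $O(\rho)$. Also $\rho|x-x_k|\le2\rho Y\lesssim1$. So for some real $\gamma_k$,
\[
q=e^{i\gamma_k}S(x-x_k)\big(1+O(\rho/s+\rho|x-x_k|)\big).
\]
By \eqref{Sbound},
\begin{equation}\label{core}
q=e^{i\gamma_k}S(x-x_k)+O(\rho/|\lambda_0|)\qquad\text{in the $k$th core.}
\end{equation}
Since $|q(x_k)|>2\beta$, Proposition~\ref{where} gives the second inequality in \eqref{gaps}.

For later use, $\sinh(\eta\ell_c)=2c\tau\sqrt{1+c^2\tau^2}\asymp\eta/\rho$ for any fixed $c$. So \eqref{Sbound} and the convexity of $\sinh$ give
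\begin{equation}\label{tail}
|S(y)|\lesssim\frac\rho{j|\lambda_0|}\qquad\text{if }|y|\ge j\ell_c/2,\quad j=1,2,\dots
\end{equation}

We distinguish two regimes by means of a large absolute constant $L'$, which is chosen in Step 4.

\emph{Step 3: between the cores when $\eta\le L'D$.} Here $Y\gtrsim1/\rho\ge\sqrt{|t|/n}$. Each core extends at least $Y/2$ on both sides of its centre, so $x_{k+1}-x_k\ge Y\ge\ell_c$ for small $c$.

Let $x_k$ be a centre nearest to $x$. If $x$ lies in the $k$th core, \eqref{field} is \eqref{core}. Otherwise $x$ is at least $Y/2$ from every centre, so all the terms $S(x-x_j)$ are $O(\rho/|\lambda_0|)$. So is $q$: by Proposition~\ref{local}(b) if $x$ lies in no core, and by \eqref{core} if it lies in another one. This proves \eqref{field}.

\emph{Step 4: between the cores when $\eta>L'D$.} The implied constants in this step do not depend on $L'$. By \eqref{drift}, the ends of each core lie at distance
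\begin{equation}\label{half}
Y+O(1/\eta)=\frac1{4\eta}\big(\log(\eta/D)+O(1)\big)
\end{equation}
from its centre.

Let $[a,a']$ be the interval between the $k$th core and the next, and put $\kappa=\sqrt{D\eta}/|\lambda_0|$. The zero $\zeta$ is within $2D$ of $\bar z_0$ at $x=a$, and within $2D$ of $z_0$ at $x=a'$. Proposition~\ref{local}(a) gives
\begin{equation}\label{ends}
|q(a)|\asymp|q(a')|\asymp\kappa,\qquad |g_-(a)|+|g_+(a')|\lesssim\kappa D/\eta .
\end{equation}

Use the equations of Proposition~\ref{local}(b), integrating $g_+$ forward from $a$ and $g_-$ backward from $a'$. Both kernels decay at the rate $2\eta$. Hence $G=\sup_{[a,a']}(|g_+|+|g_-|)$ satisfies $G\lesssim\kappa+GD/\eta$. For large $L'$ this gives $G\lesssim\kappa$, and then
\begin{equation}\label{lin}
g_+=q(a)e^{2iz_0(x-a)}+O(\kappa D/\eta),\qquad g_-=q(a')e^{2i\bar z_0(x-a')}+O(\kappa D/\eta).
\end{equation}
The same holds on the two unbounded intervals, with the term from the missing endpoint omitted, because $g_\pm$ are bounded in $x$.

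Put $x=a$ in the second formula and use \eqref{ends}. This gives $e^{-2\eta(a'-a)}\lesssim D/\eta$. Together with \eqref{half},
\[
\eta(x_{k+1}-x_k)\ge\log(\eta/D)-O(1).
\]
Now $\eta/D\ge\max(L',\tau^2/L)$, while $\eta\ell_c\le\log(2+8c^2\tau^2)$. So $x_{k+1}-x_k\ge\ell_c$ if $L'$ is large and $c$ is small. For large $L'$, the length $a'-a$ also exceeds the error terms in \eqref{half}. Thus every point of a core is nearest to the centre of that core, and there \eqref{field} is \eqref{core}.

For $y\ge1/\eta$ we have $S(y)=\text{const}\cdot e^{2iz_0y}(1+O(e^{-4\eta y}))$. By \eqref{half}, $e^{-4\eta(a-x_k)}\lesssim D/\eta$. Using \eqref{core} at $a$, and $\kappa D/\eta\lesssim\rho/|\lambda_0|$, we get
\[
q(a)e^{2iz_0(x-a)}=e^{i\gamma_k}S(x-x_k)+O(\rho/|\lambda_0|)\qquad(x\ge a).
\]
The term from $a'$ is treated in the same way. By \eqref{lin}, on $[a,a']$,
\[
q=e^{i\gamma_k}S(x-x_k)+e^{i\gamma_{k+1}}S(x-x_{k+1})+O(\rho/|\lambda_0|),
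\]
and on the unbounded intervals only one soliton appears. The farther soliton is $O(\rho/|\lambda_0|)$ by \eqref{tail}. This proves \eqref{field}.

\emph{Step 5: the modulus square.} By \eqref{field}, $|q|^2=|S(x-x_k)|^2+O(\beta\rho/|\lambda_0|)$ for a nearest centre $x_k$. By \eqref{tail}, the other solitons contribute at most a constant times $\rho^2|\lambda_0|^{-2}\sum_jj^{-2}$. Since $\rho/|\lambda_0|\lesssim\beta$, this proves \eqref{modsq}.
\end{proof}

\begin{remark}
By \eqref{gaps}, both the smallest and the mean gap lie between $\ell_c$ and $\ell_C$. The behaviour changes at $|t|\asymp n/\eta^2$. Before that time the spacing is of order $\sqrt{|t|/n}$, and the error in \eqref{field} is $O(|\lambda_0|^{-1}\sqrt{n/|t|})$. For $\alpha=0$ this regime lasts forever. After that time the error is $O(n/(\eta|\lambda_0||t|))$, and \eqref{gaps} gives
\begin{equation}\label{traj}
x_k+4\xi t=\Big(k-\frac{n+1}2\Big)\frac1\eta\log\frac{\eta^2|t|}n+O\Big(\frac n\eta\Big).
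\end{equation}
\end{remark}

\begin{remark}
For $n=2$, \eqref{traj} gives the shifts $\pm\log(t^4)/(16\alpha\beta)+O(1)$, in agreement with the leading term in \cite[Proposition 2]{SXLH}. For $n=3$, the outer shifts are $\pm\log(t^8)/(16\alpha\beta)+O(1)$. The exponent $16$ stated in \cite[Proposition 3]{SXLH} should therefore be $8$.
\end{remark}

The time scale in Proposition~\ref{main} cannot be shortened. Let $n\ge2$, $\lambda_0$ and $t$ all vary along a sequence. We say that the positons \emph{split} if there are points $x_1<\dots<x_n$ such that
\[
s\min_k(x_{k+1}-x_k)\to\infty,\qquad \beta^{-2}\sup_x\Big||q|^2-\sum_k|S(x-x_k)|^2\Big|\to0 .
\]
The normalizations reflect the width $\asymp1/s$ and the height $4\beta$ of the soliton.

\begin{proposition}\label{iff}
The positons split if and only if $\beta^2(\alpha^2+\beta^2)|t|/n\to\infty$.
\end{proposition}

\begin{proof}
Suppose $s^2|t|/n\to\infty$. Then $\rho/s\to0$, so the bound in \eqref{modsq} is $o(\beta^2)$. Since $\arsinh$ is concave and $\eta\le2s$, we have $s\ell_c\ge\arsinh(2cs\sqrt{|t|/n})\to\infty$.

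Conversely, splitting implies $|q(x_k)|>2\beta$ for all $k$, far enough along the sequence. By Proposition~\ref{where}, the smallest gap is at most $\ell_C(t_+)\le2C\sqrt{t_+/n}$. Hence $s^2t_+/n\to\infty$, and so $s^2|t|/n\to\infty$.
\end{proof}

\section{Combinations of solitons, positons and rational solutions}\label{s4}

Fix $m$. We consider sequences in which the orders $n_j$ and the time $t$ are arbitrary and the eigenvalues converge. The limits are assumed to have $\beta_j>0$ and distinct velocities $-4\xi_j$; the value $\alpha_j=0$ is allowed. Let $S_j$ be the soliton with eigenvalue $\lambda_j$, and put $X_j=x+4\xi_jt$. Constants may now depend on the sequence.

We first identify all local limits. Suppose $(|x|+|t|)/N\to\infty$, and pass to a subsequence along which $(x,t)/(|x|+|t|)$ converges. Call $j$ \emph{active} if $X_j=o(|x|+|t|)$. At most one index is active.

\begin{proposition}\label{limits}
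Assume also that $t\ne0$ and all $\alpha_j>0$ for each member of the sequence. Then the following hold along a further subsequence.

\emph{(a)} If $j$ is not active, $P$ has at least $n_j$ zeros near $\bar z_j$ in the lower half-plane when $X_j>0$. It has at least $n_j$ zeros near $z_j$ in the upper half-plane when $X_j<0$.

\emph{(b)} Locally uniformly in $y$, $q(x+y,t)$ converges either to $0$ or to $e^{i\gamma}S_j(y-y_0)$ with $j$ active.

\emph{(c)} In the first case of \emph{(b)}, $P$ eventually has no real zero for $y$ in a given bounded interval. In the second case, on a given bounded open interval containing $y_0$, it eventually has a real zero for exactly one $y$. This value tends to $y_0$, and there one simple zero crosses the axis downwards.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ converges to a finite subset $\Sigma_\infty$ of the Riemann sphere. Let $E$ be the set of limits of the points $z_j,\bar z_j$. On compact subsets of $\mathbb C\setminus\Sigma_\infty$ we have $|\theta'|/N\to\infty$. By Proposition~\ref{ricc}, on such sets $PQ\neq0$ and $g=-(1+o(1))W/(zp\theta')$.

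For $z>0$ we have $0\le b\le1$, and so $z|g|^2\le1$. Hence $W/(|x|+|t|)$ has bounded coefficients. Along a subsequence, and by the maximum principle, $g$ converges to a rational function $g_\infty$, locally uniformly on the sphere minus $E$. The poles of $g_\infty$ are at most simple at non-real points of $E$, and have order at most $3$ at real points. By the first identity in \eqref{gb}, a subsequence of $b$ converges on the same set to a rational function $b_\infty$, with $b_\infty(0)=b_\infty(\infty)=1$.

Let $j$ be inactive, say with $X_j>0$. Take a small $R$ such that the circles below stay away from $\Sigma_\infty$.

If $\lim\eta_j>0$, then on $|z-\bar z_j|=R$ we have $\log|e^{2i\theta}|\gtrsim|x|+|t|$. On this circle $\log|P|\ge-O(N)$, because the zeros of $P$ stay away from it. Then also $\log|Q|=\log|g\Pi/(2P)|\le O(N)$. So $|f_1|>|f_2|$ on the circle.

If $\eta_j\to0$, use the lower half of the disc $|z-\xi_j|<R$, as in Proposition~\ref{where}. On the diameter $|f_1|>|f_2|$. On the semicircle, Proposition~\ref{ricc} gives $\log|P/(\lambda Q)|\ge-O(N\sin\vartheta)$, while $\log|e^{2i\theta}|\gtrsim(|x|+|t|)\sin\vartheta$. So again $|f_1|>|f_2|$ on the boundary.

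Rouch\'e's theorem proves (a). It follows that $b$ has at least as many zeros as poles in these discs. Since $R$ can be arbitrarily small, $b_\infty$ is regular at the limits of $z_j$ and $\bar z_j$.

All of this applies with $x+y$ in place of $x$, for any bounded sequence $y$. So $g$, $b$ and $q$ are uniformly bounded for bounded $y$ and for $z$ away from $E$. By \eqref{gb} and \eqref{inf}, a subsequence converges locally uniformly in $y$, together with its $y$-derivatives. The limit satisfies the same equations.

At an inactive real point of $E$, $g_\infty$ is regular because $g_\infty g_\infty^*$ is. At an inactive non-real point $o$, the residue of $g_\infty$ is a constant multiple of $e^{2ioy}$, by \eqref{gb}. It is bounded for all real $y$, since $z|g_\infty|^2\le1$ for $z>0$, and so it vanishes. If no index is active, we conclude that $g_\infty=0$ and $b_\infty=1$.

Let $j$ be active. If the limit of $z_j$ is not real, the poles of $b_\infty$ are at most simple. If it is real, $b_\infty$ and $g_\infty$ have poles of the same order there. This order is even, because $b_\infty\ge1$ on the negative axis, so it is at most $2$. In both cases the limit has the form
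\[
1-b_\infty=\frac{z|q|^2}{4p_j},\qquad g_\infty=\frac{qz+g_0}{p_j}.
\]
Where $q\ne0$, write $qz+g_0=q(z-\zeta)$. Then \eqref{gb} gives $b_\infty=(z-\zeta)(z-\bar\zeta)/p_j$, so \eqref{sol} holds. Hence the limit of $q$ is zero or a soliton. This proves (b).

A real zero of $P$ is positive and is a zero of $b$. The convergence of $b$ is uniform on $[0,\infty]$, and $b_\infty$ vanishes there only in the soliton case, at $y=y_0$ and $z=|z_j|$. Near this point $g$ has a single simple zero, which converges to $\zeta_S(y-y_0)$ in $C^1$. It is a zero of $P$, because $b=1$ at the zeros of $Q$. This proves (c).
\end{proof}

\begin{proposition}\label{hybrid}
Let $N\ge2$. There exist points $x_{jk}$, $1\le j\le m$, $1\le k\le n_j$, whose smallest mutual distance tends to infinity and for which
\[
\sup_x\Big||q(x,t)|^2-\sum_{j,k}|S_j(x-x_{jk})|^2\Big|\to0,
\]
if and only if $|t|/N\to\infty$. In that case the points can be chosen with $x_{jk}=-4\xi_jt+o(|t|)$.
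\end{proposition}

\begin{proof}
Let $|t|/N\to\infty$, and suppose first that all $\alpha_j>0$ along the sequence. Call $x$ a centre if $P$ has a real zero there.

Apply Proposition~\ref{limits} at arbitrary sequences of centres. It shows that their smallest mutual distance tends to infinity. It also shows that each centre has an active index $j$, and that $|q|$ converges locally to $|S_j|$ around it. At points whose distance from all centres tends to infinity, the same proposition gives $q\to0$. By \eqref{Sbound}, the sum of the squared tails of the solitons other than the nearest one tends to zero uniformly. This gives the decomposition.

It remains to count the centres. Take $x$ midway between two neighbouring values of $-4\xi_jt$, or at distance $|t|$ beyond an extreme one. No index is active there. The lower bounds in Proposition~\ref{limits}(a) add up to $N$, so $P$ has exactly $\sum_{X_j<0}n_j$ zeros in the upper half-plane. Each centre lowers this number by one. So exactly $n_j$ centres have active index $j$.

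Now allow $\alpha_j=0$. Failure of the conclusion means that, for some $\varepsilon>0$ and along a subsequence, the error exceeds $\varepsilon$ for every configuration with mutual distances at least $1/\varepsilon$ and $|x_{jk}+4\xi_jt|\le\varepsilon|t|$. These configurations form a compact set. So failure would persist under sufficiently small perturbations of the eigenvalues, contrary to the case already proved.

Conversely, suppose $|t|=O(N)$ along a subsequence. If $|x|/N\to\infty$, no index is active, and so $q(x,t)\to0$. The cases $t=0$ and $\alpha_j=0$ are included by continuity. In a decomposition, $|q(x_{jk},t)|\ge4\beta_j-o(1)$. Hence all $N$ points lie in an interval of length $O(N)$, and their smallest distance stays bounded.
\end{proof}

\section{Conclusions}\label{s5}

The $n$-positon of the DNLS equation breaks up on the time scale $n/(\beta^2(\alpha^2+\beta^2))$, and this scale is sharp in both the order and the eigenvalue. From then on the complex field is close to a train of $n$ solitons, with the uniform error \eqref{field}. One inverse hyperbolic sine describes the spacing. A positon with small $\alpha$ first spreads like a rational solution, at the rate $\sqrt{|t|/n}$, and changes to logarithmic spreading at $|t|\asymp n/(\alpha\beta)^2$. Combinations with distinct velocities break up on the time scale of their total order.

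Several questions remain. We have not optimized the constants, and \eqref{traj} locates an individual centre only to within $O(n/\eta)$. The result for combinations has no rate. It also excludes different eigenvalues with equal velocities, for which bound states must take the place of single solitons.

\end{document}
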